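\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\RCD{\mathrm{RCD}}
\def\Per{\mathrm{Per}}
\def\Hess{\operatorname{Hess}}
\def\Ric{\mathrm{Ric}}
\def\div{\operatorname{div}}
\def\vol{\mathrm{vol}}
\def\d{\mathrm{d}}
\def\sfd{\mathsf{d}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\r{\mathsf{r}}
\def\HN{\mathcal{H}^N}
\def\bD{\boldsymbol{\Delta}}
\def\Q{\mathbf{Q}}
\def\one{\mathbf{1}}

\title{A sharp monotonicity formula and the density of\\ perimeter minimizers in RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a monotonicity formula for perimeter minimizing sets at every point of every $\RCD(K,N)$ space. The error term is governed by the square root of the Bishop--Gromov deficit. It vanishes at the vertex of a cone, and the square root is optimal.

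We also answer two questions of Fiorani, Mondino and Semola. In non-collapsed spaces of dimension at most three, the density of a perimeter minimizer exists and all blow-ups and blow-downs are cones. In every dimension $N\ge4$ both statements fail. They fail at a point of a Ricci limit space, and at infinity on a smooth manifold with nonnegative Ricci curvature and Euclidean volume growth.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper extends the monotonicity formula for perimeter minimizers from $\RCD(0,N)$ cones to arbitrary $\RCD(K,N)$ spaces, with an optimal error term. We also decide, in every dimension, whether minimizers have a density and whether their blow-ups and blow-downs must be cones.

\medskip
An $\RCD(K,N)$ space $(X,\sfd,\m)$ has Ricci curvature at least $K$ and dimension at most $N$ in the synthetic sense. It is called non-collapsed if $\m=\HN$. Perimeter minimizers were studied in non-collapsed Ricci limit spaces by Ding \cite{Ding}, and in $\RCD$ spaces in \cite{MS,GMS,FMS}. Throughout, $2\le N<\infty$ and $\kappa:=\max\{-K,0\}$.

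\begin{definition}[Perimeter minimizers]
A set $E$ of locally finite perimeter \emph{minimizes the perimeter} in an open set $\Omega$ if $\Per(E;U)\le\Per(F;U)$ whenever $U$ is open and $E\triangle F\Subset U\Subset\Omega$. It is a \emph{global} minimizer if $\Omega=X$, and a \emph{local} minimizer if every point has such a neighbourhood $\Omega$.
\end{definition}

\subsection{Monotonicity Formula}

Fix $x\in X$, write $B_r=B_r(x)$, and set
\[
\Phi(r):=\frac{\Per(E;B_r)}{r^{N-1}},\qquad
\vartheta(r):=\frac{\m(B_r)}{r^N},\qquad
\eta(r):=\Big|1-\frac{\vartheta(2r)}{\vartheta(r)}\Big|+\kappa r^2 .
\]
The function $\eta$ measures the deficit in the Bishop--Gromov inequality.

Fiorani, Mondino and Semola \cite[Theorem 1.2]{FMS} proved that $\Phi$ is non-decreasing when $x$ is the vertex of an $\RCD(0,N)$ cone and $E$ is a global minimizer. They also proved that $E$ is conical on any annulus over which $\Phi$ is constant. Special cases appeared in \cite{Ding,MS}. Whether an almost monotonicity formula holds in general $\RCD$ spaces was left open in \cite{FMS}. The classical Riemannian formula does not help, since its errors involve the sectional curvature and the injectivity radius.

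\begin{theorem}[Monotonicity Formula]\label{thm:mono}
Let $(X,\sfd,\m)$ be an $\RCD(K,N)$ space, let $x\in X$ and $\kappa R^2\le1$, and let $E$ minimize the perimeter in $B_R(x)$. Then for all $0<r_1<r_2\le R/100$,
\begin{equation}\label{eq:mono}
\Phi(r_1)\le\Phi(r_2)+C(N)\int_{r_1}^{16r_2}\vartheta(s)\sqrt{\eta(s)}\,\frac{\d s}{s}.
\end{equation}
\end{theorem}

No non-collapsing assumption is made. At the vertex of a cone $\eta\equiv0$, so we recover the monotonicity of \cite{FMS}. The proof recovers the rigidity as well (Remark \ref{rem:rigidity}).

Following Cheeger and Colding \cite{CC}, we replace $\sfd_x^2/2$ with a solution of $\Delta f=N$. The tensor $\Hess f-g$ is then of size $\sqrt\eta$ in $L^2(\m)$. The difficulty is that the first variation requires its integral over $\partial E$, which is $\m$-negligible. We bound this trace by applying the Cauchy--Schwarz inequality to the Bochner form, pairing $f$ with a regularization of the signed distance from $\partial E$. Minimality is what makes this regularization possible.

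\subsection{Densities, tangent cones and other applications}

Two further questions were raised in \cite{FMS} for non-collapsed spaces.
\begin{itemize}
\item Does $\lim_{r\to0}\Phi(r)$ exist at every boundary point of a local minimizer?
\item In an $\RCD(0,N)$ space with Euclidean volume growth, is every blow-down of a global minimizer a cone?
\end{itemize}
It is known that \emph{some} blow-up and \emph{some} blow-down is a cone \cite{FMS}.

Given $\varepsilon>0$, we call a radius $r$ \emph{$\varepsilon$-conical} if $(X,\sfd/r,\HN,x,E)$ is within distance $\varepsilon$ of a perimeter minimizing cone in a non-collapsed $\RCD(0,N)$ cone, pointed at the vertex. The distance is that of \cite[Appendix A]{ABS}. Let $b_\varepsilon(k)$ be the number of integers $j\in[0,k]$ for which $[2^{-j-1},2^{-j}]$ contains a radius that is not $\varepsilon$-conical. When working at infinity we use the intervals $[2^j,2^{j+1}]$.

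\begin{theorem}[Dini criterion]\label{thm:dini}
Let $E$ be a local minimizer in an $\RCD(K,N)$ space $(X,\sfd,\HN)$ and let $x\in\partial E$. For every $\varepsilon>0$ there is $C_\varepsilon$, independent of $k$, such that
\[
b_\varepsilon(k)\le C_\varepsilon\Big(1+\int_{2^{-k}}^1\sqrt{\eta(s)}\,\frac{\d s}s\Big)=o(\sqrt k)\qquad\text{as }k\to\infty .
\]
If $\int_0^1\sqrt{\eta(s)}\,\d s/s<\infty$, then $\lim_{r\to0}\Phi(r)$ exists and every blow-up of $E$ at $x$ is a cone.

The analogous statements hold as $r\to\infty$ if $K=0$, $X$ has Euclidean volume growth and $E$ is a global minimizer.
\end{theorem}

The closest earlier result concerns a different problem. Bellati and Wang \cite{BW} obtained a bound $C\sqrt k$ on the number of non-homogeneous scales for the one-phase free boundary problem, for limit solutions on non-collapsed Ricci limit spaces. Their Hessian error is integrated over the ambient space, so no trace estimate is needed there.

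In low dimensions both questions have a positive answer, with no Dini condition. We write $\omega_k$ for the volume of the unit ball of $\R^k$.

\begin{theorem}[Dimensions two and three]\label{thm:low}
Let $N\in\{2,3\}$, let $E$ be a local minimizer in an $\RCD(K,N)$ space $(X,\sfd,\HN)$, and let $x\in\partial E$. Every blow-up at $x$ is a half-space $(-\infty,0)\times Y$ in a cone $\R\times Y$, and
\[
\lim_{r\to0}\Phi(r)=\frac{\omega_{N-1}}{\omega_N}\lim_{r\to0}\vartheta(r).
\]
The same holds as $r\to\infty$ if $K=0$, $X$ has Euclidean volume growth and $E$ is a global minimizer.
\end{theorem}

In all higher dimensions both answers are negative, and the Dini condition is sharp. We call a smooth non-increasing function $\sigma:[0,\infty)\to(0,\infty)$ \emph{admissible} if
\[
\int_0^\infty\sigma=\infty,\qquad\int_0^\infty\sigma^2<\infty,\qquad \sigma^{(i)}=o(\sigma)\ \text{ at infinity for all }i\ge1 .
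\]

\begin{theorem}[Counterexamples]\label{thm:ex}
Let $N\ge4$ be an integer and let $\sigma$ be admissible.
\begin{itemize}
\item[(i)] There are a complete smooth metric on $\R^N$ with $\Ric\ge0$ and Euclidean volume growth, a global minimizer $E$ with smooth boundary, and $x\in\partial E$, such that $\Phi$ has no limit as $r\to\infty$ and some blow-down of $E$ is not a cone.
\item[(ii)] There are a non-collapsed limit of $N$-manifolds with $\Ric\ge0$, smooth away from a point $x$, and a global minimizer $E$ with $x\in\partial E$, such that $\Phi$ has no limit as $r\to0$ and some blow-up of $E$ at $x$ is not a cone.
\end{itemize}
In the respective limits, $\eta(r)\le C\sigma(|\log r|)^2$ and $b_\varepsilon(k)\ge c\int_0^k\sigma-C$ for some $\varepsilon,c,C>0$.
\end{theorem}

Taking $\sigma(t)=(1+t)^{-1}$ shows that, for integers $N\ge4$, the term $\sqrt\eta$ in \eqref{eq:mono} cannot be replaced by $\eta^\alpha$ for any $\alpha>1/2$. Taking $\sigma(t)=(1+t)^{-\alpha}$ with $\alpha\downarrow1/2$ shows that $\sqrt k$ cannot be replaced by a smaller power in Theorem \ref{thm:dini}.

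The examples use slowly varying cross-sections, as in the work of Perelman \cite{Perelman} and Colding--Naber \cite{CN}. We do not decide whether the density exists when the ambient tangent cone is unique, for instance in Alexandrov spaces.

Theorem \ref{thm:low} follows from a splitting theorem that holds for all $N$.

\begin{theorem}[Splitting]\label{thm:split}
Let $(X,\sfd,\m)$ be an $\RCD(0,N)$ space with $\int_1^\infty r^2\,\m(B_r)^{-1}\d r=\infty$. If $E$ is a global minimizer with $\partial E\ne\emptyset$, then $X=\R\times Y$ as a metric measure space and $E=(-\infty,0)\times Y$.
\end{theorem}

For smooth manifolds, splitting results of this kind were proved by Anderson \cite{Anderson} under cubic volume growth and bounded sectional curvature, and by Liu \cite{Liu} in dimension three. Cucinotta and Magnabosco \cite{CM} treated quadratic volume growth and nonnegative sectional curvature.

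\section{Preliminaries}

We set $n:=N-1$. Integrals with no indicated measure are taken with respect to $\m$. We write $P_t$ for the heat flow, $\bD$ for the measure-valued Laplacian and $g$ for the metric tensor.

\subsection{Calculus in RCD spaces}

We freely use the Bishop--Gromov, Poincar\'e and Sobolev inequalities, the two-sided Gaussian bounds for the heat kernel \cite{JLZ}, and the estimate $|\nabla P_t\one_F|\le e^{\kappa t}P_t\Per(F;\cdot)$ for sets of finite perimeter \cite{Savare,ABS}. The Laplacian comparison \cite{Gigli15} gives
\begin{equation}\label{eq:lapcomp}
\bD(\sfd_x^2/2)\le(N+\kappa\sfd_x^2)\,\m .
\end{equation}
If $\kappa\le1$, $\m(B_1)=1$ and $\Delta f=N$ in $B_8$, then $|f|+|\nabla f|\le C(N)(1+\|f\|_{L^1(B_8)})$ in $B_7$ \cite{Jiang}.

A \emph{test function} is a bounded Lipschitz function $v\in D(\Delta)$ with $\Delta v\in W^{1,2}(X)$. Test functions are dense in $D(\Delta)$ for the graph norm. Between two concentric balls there is a \emph{good cut-off}, namely a test cut-off function whose gradient and Laplacian are bounded in terms of $K$, $N$ and the radii \cite{MN,GMS}.

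For test functions $v,v'$, the product $\nabla v\cdot\nabla v'$ belongs to $W^{1,2}$ and has gradient $\Hess v(\nabla v')+\Hess v'(\nabla v)$ \cite{Gigli18}. Moreover, as measures,
\begin{equation}\label{eq:bochner}
\Q(v):=\tfrac12\bD|\nabla v|^2-\Big(\nabla v\cdot\nabla\Delta v+\tfrac1N(\Delta v)^2-\kappa|\nabla v|^2\Big)\m\ \ge\ \Big|\Hess v-\tfrac{\Delta v}{N}\,g\Big|^2\m .
\end{equation}
This is Han's improved Bochner inequality \cite{Han}, after completing a square. We denote the associated symmetric bilinear form by $\Q(v,v')$.

\subsection{Perimeter minimizers}

Let $E$ minimize the perimeter in $\Omega$ and put $\p:=\Per(E;\cdot)$. By \cite{KKLS} we may assume that, within $\Omega$, the set $E$ is open and $\partial E$ is the support of $\p$. If $y\in\partial E$, $B_{4r}(y)\subset\Omega$ and $\kappa r^2\le1$, then
\begin{equation}\label{eq:dens}
\frac1C\le\frac{\m(E\cap B_r(y))}{\m(B_r(y))}\le1-\frac1C,\qquad
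\frac1C\le\frac{r\,\p(B_r(y))}{\m(B_r(y))}\le C,
\end{equation}
with $C=C(N)$; see \cite[Theorem 4.2 and Lemma 5.1]{KKLS}. In particular $\m(\partial E\cap\Omega)=0$.

Comparing $E$ with $E\cup U$ shows that $\p(U)\le\Per(U)$ for open sets $U\Subset\Omega$. By the coarea formula,
\begin{equation}\label{eq:trace1}
\int|v|\,\d\p\le\int|\nabla v|\qquad\text{for all }v\in\mathrm{Lip}_c(\Omega).
\end{equation}

Let $u:=\sfd(\cdot,E)-\sfd(\cdot,X\setminus E)$ be the signed distance. By \cite[Theorem 5.2]{GMS}, which extends \cite{MS}, applied to $E$ and to its complement,
\begin{equation}\label{eq:GMS}
\bD u\le\kappa u\,\m\ \text{ on }\{u>0\},\qquad \bD u\ge\kappa u\,\m\ \text{ on }\{u<0\}.
\end{equation}
These inequalities hold on any open set whose points have their nearest points of $\partial E$ in $\Omega$.

Finally, along a pointed measured Gromov--Hausdorff convergent sequence of $\RCD(K,N)$ spaces, sets minimizing in larger and larger balls subconverge to a global minimizer. Their boundaries and perimeter measures converge as well \cite[Section 2]{MS}. Tangent spaces of non-collapsed spaces are metric measure cones, and so are their blow-downs when $K=0$ and the volume growth is Euclidean \cite{DPG}.

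\section{Monotonicity Formula}

In this section $C$ depends only on $N$, and we work under the normalization
\begin{equation}\label{eq:norm}
\kappa\le1,\qquad\m(B_1)=1,\qquad E\text{ minimizes in }B_{100},\qquad\partial E\cap B_2\neq\emptyset .
\end{equation}
Then $X\neq B_{100}$, since otherwise $\emptyset$ would be a competitor. By \eqref{eq:dens} and a covering argument,
\begin{equation}\label{eq:tube}
\p(B_{12})\le C,\qquad\m(B_{10}\cap\{|u|\le s\})\le Cs\quad\text{for all }s>0.
\end{equation}
Fix a smooth function $k\ge0$ with compact support in $(0,1)$ and $\int k=1$. For $0<\delta<1$ put
\[
k_\delta(s):=\delta^{-1}k(s/\delta),\qquad H_\delta(s):=\int_{-\infty}^sk_\delta,\qquad\p_\delta:=k_\delta(u)\,\m .
\]
Let $\tilde u:=\xi u$, where $\xi$ is a good cut-off between $B_4$ and $B_5$.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
It suffices to prove that, under \eqref{eq:norm}, for every $s\in[8,16]$ and with $\eta:=\eta(s)$,
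\begin{equation}\label{eq:onescale}
\Phi(r_1)\le\Phi(r_2)+C\sqrt\eta\qquad\text{for }1\le r_1<r_2\le2 .
\end{equation}
This inequality is trivial if $\partial E\cap B_2=\emptyset$. Averaging in $s$ and rescaling bounds the error on $[r,2r]$ by $C\int_{8r}^{16r}\vartheta\sqrt\eta\,\d s/s$. Summing over dyadic intervals then gives \eqref{eq:mono}. Since $\Phi\le C$ on $[1,2]$, we may assume that $\eta$ is small.

In Step 1 we construct $f$. In Step 2 we prove a first variation formula for the thin layer $\p_\delta$. Step 3 estimates its error terms, and Step 4 concludes. The three lemmas used along the way are proved afterwards.

\medskip
\textbf{Step 1. The function $f$.}
Let $\mu:=N\m-\bD(\sfd_x^2/2)$. With $\zeta:=(\max\{\sfd_x,s\}^{-N}-(2s)^{-N})^+$, one computes
\[
\int\zeta\,\d\mu=N(\vartheta(s)-\vartheta(2s)).
\]
Together with \eqref{eq:lapcomp}, this gives $|\mu|(B_8)\le C\eta$. Let $f$ solve $\Delta f=N$ in $B_8$, with $G:=\sfd_x^2/2-f\in W^{1,2}_0(B_8)$. Then $-\bD G=\mu$.

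We use the standard truncation argument for equations with measure data. Testing with the truncation of $G$ at height $\ell$ gives $\int_{\{|G|<\ell\}}|\nabla G|^2\le C\ell\eta$. The Sobolev inequality yields $\m(\{|G|\ge\ell\})\le C(\eta/\ell)^p$ for some $p=p(N)>1$. Hence
\[
\m(\{|\nabla G|>\lambda\})\le C\ell\eta\lambda^{-2}+C(\eta/\ell)^p ,
\]
and optimizing in $\ell$ gives the bound $C(\eta/\lambda)^{2p/(p+1)}$. Therefore
\begin{equation}\label{eq:G}
\int_{B_8}|G|+|\nabla G|\le C\eta .
\end{equation}
It follows that $|f|+|\nabla f|\le C$ on $B_7$. So $G$ is $C$-Lipschitz on $B_6$, and $|G|\le1/10$ on $B_4$ because $\eta$ is small.

After multiplying by a good cut-off, we regard $f$ as a test function with $\Delta f=N$ on $B_6$. Set
\[
A:=\Hess f-g,\qquad D:=|\nabla f|^2-2f .
\]
On $B_6$ we have
\[
|D|\le C(|G|+|\nabla G|),\qquad\nabla D=2A(\nabla f),\qquad\Q(f)=\tfrac12\bD D+\kappa|\nabla f|^2\m .
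\]
Test the last identity with a good cut-off, and use \eqref{eq:G}, \eqref{eq:bochner} and $\kappa\le\eta$. This gives
\begin{equation}\label{eq:A}
\int_{B_5}|A|^2\le\Q(f)(B_5)\le C\eta,\qquad\|D\|_{W^{1,2}(B_5)}\le C\sqrt\eta .
\end{equation}

\textbf{Step 2. First variation.}
Let $\varphi\in\mathrm{Lip}_c(B_3)$ satisfy $|\varphi|+|\nabla\varphi|\le C$, and put $\psi:=\varphi k_\delta(u)$. For a test function $v$, integration by parts gives
\[
-\int\psi\,\Delta v\,\nabla f\cdot\nabla v=\int(\nabla\psi\cdot\nabla v)(\nabla f\cdot\nabla v)+\psi\Hess f(\nabla v,\nabla v)-\tfrac12|\nabla v|^2\div(\psi\nabla f).
\]
Take $v=P_t\tilde u$ and let $t\to0$. The gradients are uniformly bounded and converge in $L^2$. Since $|\nabla u|=1$ a.e., the last term tends to $-\frac12\int\div(\psi\nabla f)=0$. Also $|\Delta v|\le P_t|\bD\tilde u|$. So, in the limit, the left-hand side is bounded by $C\int|\psi|\,\d|\bD u|$, which is at most $C\delta$ by Lemma \ref{lem:u}(iii).

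Next we use the identities
\begin{gather*}
\nabla\psi\cdot\nabla u=k_\delta(u)\nabla\varphi\cdot\nabla u+\varphi k_\delta'(u),\\
\int\varphi k_\delta'(u)\nabla f\cdot\nabla u=-\int(N\varphi+\nabla\varphi\cdot\nabla f)\,\d\p_\delta .
\end{gather*}
Together with $\Hess f(\nabla u,\nabla u)=1+A(\nabla u,\nabla u)$, they yield
\begin{equation}\label{eq:firstvar}
\int\big[n\varphi+\nabla\varphi\cdot\nabla f-(\nabla\varphi\cdot\nabla u)(\nabla f\cdot\nabla u)\big]\d\p_\delta=\int\varphi A(\nabla u,\nabla u)\,\d\p_\delta+O(\delta).
\end{equation}

\textbf{Step 3. Trace estimates.}
Lemma \ref{lem:w} provides $w\in D(\Delta)$ such that
\[
\|\Delta w\|_{L^2}+\|\nabla w\|_{L^2}+\|k_\delta(u)\nabla(w-u)\|_{L^2(B_4)}\le C .
\]
We write
\begin{align*}
\int\varphi A(\nabla u,\nabla u)\,\d\p_\delta={}&\int A\big(\nabla w,\nabla(\varphi H_\delta(u))\big)-\int H_\delta(u)A(\nabla w,\nabla\varphi)\\
&+\int\varphi k_\delta(u)A(\nabla(u-w),\nabla u).
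\end{align*}
The first term is $O(\sqrt\eta)$ by Lemma \ref{lem:CS}. The other two are $O(\sqrt\eta)$ by \eqref{eq:A}.

Similarly, for $v\in W^{1,2}(X)$ supported in $B_4$,
\[
\int v\,\d\p_\delta=-\int H_\delta(u)(v\Delta w+\nabla v\cdot\nabla w)+\int vk_\delta(u)\nabla u\cdot\nabla(u-w)\le C\|v\|_{W^{1,2}}.
\]
We apply this to $|D|$ times a cut-off. Altogether, uniformly in $\delta$,
\begin{equation}\label{eq:traces}
\Big|\int\varphi A(\nabla u,\nabla u)\,\d\p_\delta\Big|+\int_{B_3}|D|\,\d\p_\delta\le C\sqrt\eta .
\end{equation}

\textbf{Step 4. Conclusion.}
On $B_4$ let $\r:=\sqrt{2f^+}$. Sublevel sets of $\r$ are understood to be subsets of $B_4$. For $1\le a<b\le2$ choose
\[
\varphi:=\big(\max\{\r,a\}^{-n}-b^{-n}\big)^+ .
\]
It has compact support in $B_3$, because $|G|\le1/10$. Its gradient is $-n\r^{-n-2}\nabla f$ on $\{a<\r<b\}$ and vanishes a.e.\ elsewhere. The integrand on the left of \eqref{eq:firstvar} therefore equals
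\[
n\Big[a^{-n}\one_{\{\r\le a\}}-b^{-n}\one_{\{\r<b\}}+\one_{\{a<\r<b\}}\,\r^{-n-2}\big((\nabla f\cdot\nabla u)^2-D\big)\Big].
\]
By \eqref{eq:traces},
\begin{equation}\label{eq:identity}
\frac{\p_\delta(\{\r<b\})}{b^n}-\frac{\p_\delta(\{\r\le a\})}{a^n}=\int_{\{a<\r<b\}}\frac{(\nabla f\cdot\nabla u)^2}{\r^{n+2}}\,\d\p_\delta+O(\sqrt\eta+\delta).
\end{equation}
By Lemma \ref{lem:u}(i), $\p_\delta\rightharpoonup\p$. Hence
\begin{equation}\label{eq:sublevel}
a^{-n}\p(\{\r\le a\})\le b^{-n}\p(\{\r<b\})+C\sqrt\eta .
\end{equation}
This holds first for $a,b$ outside a countable set, and then for all $a<b$ by approximating $a$ from above and $b$ from below.

It remains to return to metric balls. If $r_2-r_1\le2\sqrt\eta$, then \eqref{eq:onescale} follows from $\p(B_{r_1})\le\p(B_{r_2})\le C$. Otherwise take $a=r_1+\sqrt\eta$ and $b=r_2-\sqrt\eta$. Let $Z:=B_4\cap\{|G|>\sqrt\eta\}$. By \eqref{eq:trace1}, \eqref{eq:G} and Chebyshev's inequality, $\p(Z)\le C\sqrt\eta$. Since
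\[
B_{r_1}\subset\{\r\le a\}\cup Z,\qquad\{\r<b\}\subset B_{r_2}\cup Z,
\]
inequality \eqref{eq:sublevel} implies \eqref{eq:onescale}.
\end{proof}

\begin{remark}[Rigidity]\label{rem:rigidity}
At the vertex of a cone, $\eta=0$ and $f=\sfd_x^2/2$. If $\Phi(r_1)=\Phi(r_2)$, the integral in \eqref{eq:identity} tends to $0$ on compact subannuli of $B_{r_2}\setminus\overline{B_{r_1}}$. For Lipschitz $\psi$ with compact support in this annulus,
\[
\int_E\div(\psi\nabla f)=\lim_{\delta\to0}\int\psi\,\nabla f\cdot\nabla u\,\d\p_\delta=0 .
\]
Thus $\one_E$ is constant along almost every radial segment of the annulus. This is the rigidity statement of \cite{FMS}.
\end{remark}

We now prove the three lemmas. The first says that $u$ is harmonic to second order along $\partial E$. For non-collapsed spaces, results related to its first item are in \cite{Ding,MS}.

\begin{lemma}[The signed distance]\label{lem:u}
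Assume \eqref{eq:norm}.
\begin{itemize}
\item[(i)] On $B_9$, $\bD u$ is a measure of total variation at most $C$ that does not charge $\partial E$, and $\p_\delta\rightharpoonup\p$ as $\delta\to0$.
\item[(ii)] Let $\zeta\ge0$ be $\frac12$-Lipschitz and vanish outside $B_6$. Put $J_\delta:=\nabla u\cdot\nabla(H_\delta(u-\zeta))$. Then $J_\delta\ge0$ and
\[
-\bD u(\{0<u\le\zeta\})\le2\limsup_{\delta\to0}\int|\nabla\zeta|^2J_\delta .
\]
Moreover, for every nonnegative $\psi\in\mathrm{Lip}_c(B_9)$,
\begin{equation}\label{eq:flux}
\int\psi J_\delta\le\int\psi\,\d|\bD u|+\int|\nabla\psi| .
\end{equation}
\item[(iii)] $|\bD u|(B_5\cap\{|u|\le s\})\le Cs^2$ for all $s>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\Omega_\pm:=\{\pm u>0\}$. By \eqref{eq:GMS}, $\bD u$ is a Radon measure on $B_{10}\cap\Omega_\pm$. For $\psi\in\mathrm{Lip}_c(B_{10})$,
\[
\int\psi k_\delta(\pm u)=\mp\int H_\delta(\pm u)\nabla\psi\cdot\nabla u\mp\int\psi H_\delta(\pm u)\,\d\bD u .
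\]
The left-hand side is bounded by \eqref{eq:tube}. Using the signs in \eqref{eq:GMS}, we deduce that $|\bD u|(B_9\cap\Omega_\pm)\le C$. Consequently $k_\delta(\pm u)\m$ converges weakly in $B_9$ to a measure $\p_\pm$ on $\partial E$, and for $\psi\in\mathrm{Lip}_c(B_9)$,
\begin{equation}\label{eq:pm}
\int\psi\,\d\p_\pm=\mp\int_{\Omega_\pm}\nabla\psi\cdot\nabla u\mp\int_{\Omega_\pm}\psi\,\d\bD u .
\end{equation}
Lower semicontinuity of the total variation gives $\p_\pm\ge\p$.

For the converse, choose $R\in(11,12)$ such that $E\cap B_R$ has finite perimeter, and let $h_t:=P_t\one_{E\cap B_R}$. In $B_9$, $h_t\to0$ pointwise on $\Omega_+$ and $h_t\to1$ pointwise on $\Omega_-$. By \eqref{eq:dens} and the Gaussian lower bound, $c\le h_t\le1-c$ on $\partial E\cap B_9$ for small $t$, with $c>0$ independent of $t$.

For $\psi\ge0$, apply \eqref{eq:pm} to $\psi h_t$ with the upper sign and to $\psi(1-h_t)$ with the lower sign. Adding, we get as $t\to0$
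\[
\int\psi h_t\,\d\p_++\int\psi(1-h_t)\,\d\p_-=-\int\psi\nabla h_t\cdot\nabla u+o(1)\le\int\psi\,\d\p+o(1).
\]
Hence $c\int\psi\,\d(\p_++\p_--2\p)\le0$, and so $\p_+=\p_-=\p$. Subtracting the two identities \eqref{eq:pm} shows that $\bD u$ is a measure on $B_9$ concentrated on $\Omega_+\cup\Omega_-$.

\smallskip
(ii) If $|a|=1$ and $|b|\le\frac12$, then $a\cdot(a-b)\ge\frac12$ and $|a-b|\le(1+2|b|^2)\,a\cdot(a-b)$. With $a=\nabla u$ and $b=\nabla\zeta$, this gives $J_\delta\ge0$ and
\[
|\nabla(H_\delta(u-\zeta))|\le(1+2|\nabla\zeta|^2)J_\delta .
\]
Estimate \eqref{eq:flux} follows by integrating by parts.

Pick $U=B_R$ with $7<R<8$ and $\p(\partial U)=0$. The function $H_\delta(u-\zeta)-H_\delta(u)$ vanishes outside $B_6$ and converges pointwise to $-\one_{\{0<u\le\zeta\}}$. So, by (i),
\[
\int_UJ_\delta=\p_\delta(U)-\int\big(H_\delta(u-\zeta)-H_\delta(u)\big)\,\d\bD u\ \longrightarrow\ \p(U)+\bD u(\{0<u\le\zeta\}).
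\]
On the other hand, minimality and lower semicontinuity give
\[
\p(U)\le\Per(\{u\le\zeta\};U)\le\liminf_{\delta\to0}\int_U(1+2|\nabla\zeta|^2)J_\delta .
\]
The two displays prove (ii).

\smallskip
(iii) For $s>\frac12$ this follows from (i). For $s\le\frac12$ take $\zeta=s\min\{1,(6-\sfd_x)^+\}$. By (ii) and \eqref{eq:flux}, $-\bD u(\{0<u\le\zeta\})\le Cs^2$. On $\Omega_+$ we have $|\bD u|\le-\bD u+2\kappa u\,\m$, so \eqref{eq:tube} gives the bound on $\Omega_+$. The same argument applies to the complement of $E$.
\end{proof}

\begin{lemma}[Regularized distance]\label{lem:w}
Assume \eqref{eq:norm}, let $0<\delta<1$, and put $\rho:=\delta+\min\{|u|,1\}$. There is $w\in D(\Delta)$ with
\[
\|\Delta w\|_{L^2}+\|\nabla w\|_{L^2}+\|\rho^{-1}\nabla(w-\tilde u)\|_{L^2}\le C .
\]
Since $k_\delta(u)\le C/\rho$, this gives the estimate used in Step 3.
\end{lemma}

\begin{proof}
We have $\bD\tilde u=\xi\bD u+\beta\m$ with $\|\beta\|_{L^2}\le C$. Summing Lemma \ref{lem:u}(iii) over dyadic layers gives $\int\xi\rho^{-1}\d|\bD u|\le C$.

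Let $\Lambda\ge1$. By the Lax--Milgram theorem there is $e\in W^{1,2}(X)$ such that
\[
\int\nabla e\cdot\nabla\psi+\Lambda\rho^{-2}e\psi=-\int\nabla\tilde u\cdot\nabla\psi\qquad\text{for all }\psi\in W^{1,2}(X).
\]
Then $w:=\tilde u+e$ satisfies $\Delta w=\Lambda e/\rho^2$. Put $v:=e/\rho$ and test with $\psi=v/\rho$. Since $|\nabla\rho|\le1$,
\[
\int|\nabla v|^2+(\Lambda-1)\frac{v^2}{\rho^2}\le-\int\nabla\tilde u\cdot\nabla\frac v\rho .
\]
Write $v=v_1+v_2$, where $v_1$ is the truncation of $v$ to $[-1,1]$. Approximating $v_1$ by Lipschitz functions with values in $[-1,1]$, we get
\[
\Big|\int\nabla\tilde u\cdot\nabla\frac{v_1}\rho\Big|\le\int\frac\xi\rho\,\d|\bD u|+\int\frac{|\beta||v|}\rho\le C+C\|v/\rho\|_{L^2}.
\]
For $v_2$ we use only that $|\nabla\tilde u|\le C$:
\[
\Big|\int\nabla\tilde u\cdot\nabla\frac{v_2}\rho\Big|\le C\int_{\{|v|>1\}}\frac{|\nabla v|}\rho+\frac{|v|}{\rho^2}\le C\int\frac{|v||\nabla v|}\rho+\frac{v^2}{\rho^2}.
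\]
For $\Lambda=\Lambda(N)$ large, these terms can be absorbed. We obtain $\int|\nabla v|^2+v^2/\rho^2\le C$. The lemma follows, because $\Delta w=\Lambda v/\rho$, $|\nabla e|/\rho\le|\nabla v|+|v|/\rho$ and $\rho\le2$.
\end{proof}

\begin{lemma}[Cauchy--Schwarz for the Bochner form]\label{lem:CS}
Let $f$ and $A$ be as in Step 1. For $v\in D(\Delta)$ and $\psi\in\mathrm{Lip}_c(B_5)$,
\[
\Big|\int A(\nabla v,\nabla\psi)\Big|\le C\sqrt\eta\,\|\psi\|_{L^\infty}\big(\|\Delta v\|_{L^2}+\|\nabla v\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
By density we may assume that $v$ is a test function. For a test function $\psi$,
\[
2\Hess f(\nabla v,\nabla\psi)=\nabla v\cdot\nabla(\nabla f\cdot\nabla\psi)+\nabla\psi\cdot\nabla(\nabla f\cdot\nabla v)-\nabla f\cdot\nabla(\nabla v\cdot\nabla\psi).
\]
Suppose that $\psi$ is supported in $B_6$, where $\Delta f=N$. Integrating by parts gives
\[
2\int\Hess f(\nabla v,\nabla\psi)=\int\nabla\psi\cdot\nabla(\nabla f\cdot\nabla v)-\Delta v\,(N\psi+\nabla f\cdot\nabla\psi).
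\]
This identity extends to $\psi\in\mathrm{Lip}_c(B_5)$ by $W^{1,2}$ approximation. On $B_6$,
\[
\Q(f,v)=\tfrac12\bD(\nabla f\cdot\nabla v)-\big(\tfrac12\nabla f\cdot\nabla\Delta v+\Delta v-\kappa\nabla f\cdot\nabla v\big)\m .
\]
Integrating this against $\psi$ and comparing with the previous identity, we find
\[
\int A(\nabla v,\nabla\psi)=-\int\psi\,\d\Q(f,v)+\kappa\int\psi\,\nabla f\cdot\nabla v .
\]
Since $\Q\ge0$, the first term on the right is at most $2\|\psi\|_{L^\infty}\Q(f)(B_5)^{1/2}\Q(v)(B_5)^{1/2}$ in absolute value. Testing $\Q(v)$ with a good cut-off gives $\Q(v)(B_5)\le C(\|\Delta v\|_{L^2}^2+\|\nabla v\|_{L^2}^2)$. We conclude by \eqref{eq:A} and $\kappa\le\eta\le1$.
\end{proof}

\section{Densities, tangent cones and splitting}

We prove Theorems \ref{thm:dini} and \ref{thm:low} as $r\to0$. The arguments as $r\to\infty$ are the same.

\begin{proof}[Proof of Theorem \ref{thm:dini}]
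Put $I(k):=\int_{2^{-k}}^1\sqrt{\eta(s)}\,\d s/s$. By Bishop--Gromov and non-collapsing, $\vartheta$ has a finite positive limit at $0$ and $\int_0^1\eta(s)\,\d s/s<\infty$. Hence $I(k)=o(\sqrt k)$ by the Cauchy--Schwarz inequality. By \eqref{eq:dens}, $\Phi$ is bounded near $0$.

Let $o_j$ be the oscillation of $\Phi$ on $[2^{-j-1},2^{-j}]$. For $j\ge j_0$, Theorem \ref{thm:mono} gives
\[
o_j\le\Phi(2^{-j})-\Phi(2^{-j-1})+C\int_{2^{-j-1}}^{2^{4-j}}\sqrt{\eta(s)}\,\frac{\d s}s .
\]
Summing, we get
\begin{equation}\label{eq:osc}
\sum_{j=j_0}^ko_j\le C(1+I(k)).
\end{equation}

We claim that for each $\varepsilon>0$ there is $L\ge j_0$ with the following property. If $j\ge2L$ and $o_i\le1/L$ whenever $|i-j|\le L$, then all radii in $[2^{-j-1},2^{-j}]$ are $\varepsilon$-conical.

Otherwise, a sequence of radii that are not $\varepsilon$-conical produces a blow-up $F$ in a metric measure cone. By convergence of the perimeter measures, the density ratio of $F$ at the vertex is constant. Then $F$ is a cone by \cite[Theorem 1.2]{FMS} or Remark \ref{rem:rigidity}, a contradiction.

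The claim gives $b_\varepsilon(k)\le2L+L(2L+1)\sum_{i=j_0}^{k+L}o_i$, and \eqref{eq:osc} yields the stated bound. If $I$ is bounded, then $\sum o_j<\infty$ and $\Phi$ converges. Every blow-up then has constant density ratio, so it is a cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
We may assume $x\in\partial E$. Lemma \ref{lem:u} now applies at every scale. In particular $|\bD u|(B_r)\le C\m(B_r)/r$. By \eqref{eq:flux}, also $\int_{B_r}J_\delta\le C\m(B_r)/r$, for every admissible choice of $\zeta$ in Lemma \ref{lem:u}(ii).

Put $a_j:=2^{3j}/\m(B_{2^j})$. The hypothesis and the doubling property give $\sum a_j=\infty$. Fix $s>0$ and integers $i<l$ with $2^i\ge2s$, and let $W:=\sum_{j=i}^la_j$. Let $\zeta$ be the function of $\sfd_x$ that equals $s$ on $B_{2^i}$, decreases affinely by $sa_j/W$ on $[2^j,2^{j+1}]$ for $i\le j\le l$, and vanishes afterwards. It is $\frac12$-Lipschitz.

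Since $-\bD u\ge0$ on $\{u>0\}$, Lemma \ref{lem:u}(ii) gives
\[
|\bD u|(B_{2^i}\cap\{0<u\le s\})\le C\sum_{j=i}^l\Big(\frac{sa_j}{2^jW}\Big)^2\frac{\m(B_{2^j})}{2^j}=\frac{Cs^2}W .
\]
Letting $l\to\infty$, and then $i,s\to\infty$, shows that $\bD u=0$ on $\{u>0\}$. The same holds on $\{u<0\}$, and $\bD u$ does not charge $\partial E$.

Thus $u$ is harmonic with $|\nabla u|=1$. By the functional form of Gigli's splitting theorem \cite[Lemma 1.21]{AnBS}, $X=\R\times Y$ and $u$ is the first coordinate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $F$ be a blow-up of $E$ along $r_i\to0$, in a cone with vertex $O\in\partial F$. The balls centred at $O$ have volume $\theta r^N$, where $\theta:=\lim_{r\to0}\vartheta(r)$. Since $N\le3$, Theorem \ref{thm:split} applies. So the cone is $\R\times Y$, with $F=(-\infty,0)\times Y$ and $O=(0,o)$.

The line $\R\times\{o\}$ consists of two rays issuing from $O$. It is therefore preserved by dilations, and its Busemann function is $1$-homogeneous. Hence $F$ is a cone, and
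\[
\Per(F;B_r(O))=\m_Y(B_r(o))=cr^{N-1}
\]
for some $c>0$. By Fubini's theorem,
\[
\theta=c\int_{-1}^1(1-t^2)^{(N-1)/2}\,\d t=c\,\omega_N/\omega_{N-1}.
\]
So $\Phi(r_i)\to c=\theta\,\omega_{N-1}/\omega_N$, and this value does not depend on the sequence.
\end{proof}

\section{Counterexamples in dimension at least four}

Let $N\ge4$. Let $(S,\gamma_\circ)$ be the unit sphere of $\R^N$, with points $z=(z_1,z_2,y)$, $y\in\R^{N-2}$. We work on $\R\times S$ with $r=e^t$, and a dot denotes $\partial_t$.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
We first find explicit cones containing a minimal hypersurface that turns from $\{z_2=0\}$ to $\{z_1=0\}$ as $r$ grows. Reversing the sign of a parameter reverses the turn. We then let this parameter oscillate slowly, correct the mean curvature, and check the Ricci curvature. Minimality will follow from Lemma \ref{lem:calib} below.

\medskip
\textbf{Step 1. Model cones.}
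Let $q:=z_2^2/2$. For $(\lambda,h)$ near $(0,1)$, put $\mu:=h^2\lambda$ and
\[
\gamma_{\lambda,h}:=h^2\gamma_\circ-\mu^2\,\d q^2+\beta\,|\d y|^2 .
\]
The function $\beta\in C^\infty(S)$ is determined by requiring
\[
\vol_{\gamma_{\lambda,h}}=c\,e^{n\mu q}\,\vol_{\gamma_\circ},
\]
where the constant $c$ makes the total volume equal to $h^n|S|$. Since $\operatorname{tr}_{\gamma_\circ}|\d y|^2=N-2-|y|^2\ge1$, the implicit function theorem provides $\beta$. It is smooth in $(z,\lambda,h)$ and vanishes for $\lambda=0$.

Let $\tau:=t+\mu q$. We claim that the level sets of $\log|z_2/z_1|-\lambda\tau$ are minimal in the cone $e^{2t}(\d t^2+\gamma_{\lambda,h})$. Consider the vector field
\[
V:=z_1\partial_{z_2}-z_2\partial_{z_1}-\mu z_1z_2\,\partial_t .
\]
It annihilates $\tau$, $y$ and $z_1^2+z_2^2$, and it is divergence free for $\d t\,\vol_{\gamma_\circ}$. Moreover,
\begin{align*}
(\d t^2+\gamma_{\lambda,h})(V,\cdot)&=h^2(z_1\d z_2-z_2\d z_1)-\mu z_1z_2\,\d\tau\\
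&=h^2z_1z_2\,\d\big(\log|z_2/z_1|-\lambda\tau\big).
\end{align*}
So a unit normal to the level sets is $\nu=V/(he^t\sqrt{z_1^2+z_2^2})$. The volume density of the cone is $ce^{Nt+n\mu q}$. Its product with $\nu$ is
\[
ch^{-1}e^{n\tau}(z_1^2+z_2^2)^{-1/2}\,V ,
\]
which is divergence free for $\d t\,\vol_{\gamma_\circ}$. Thus $\div\nu=0$ where $z_1z_2\neq0$, proving the claim.

Define
\[
\ell_{\phi,\lambda,h}(z):=\cos\phi\;e^{-\lambda\mu q}z_2-\sin\phi\;z_1 .
\]
By the claim and by continuity, the smooth hypersurface $\{\ell_{\phi(t),\lambda,h}(z)=0\}$ is minimal whenever $\phi(t)\in[0,\pi/2]$ solves
\begin{equation}\label{eq:ode}
\dot\phi=\lambda\sin\phi\cos\phi .
\end{equation}

Moser's argument \cite{Moser} gives diffeomorphisms $\Psi_{\lambda,h}$ of $S$, smooth in the parameters and with $\Psi_{0,h}=\mathrm{id}$, such that
\[
\bar\gamma_{\lambda,h}:=h^{-2}\Psi_{\lambda,h}^*\gamma_{\lambda,h}
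\]
has volume form $\vol_{\gamma_\circ}$. Note that $\bar\gamma_{0,h}=\gamma_\circ$. Put $\bar\ell_{\phi,\lambda,h}:=\ell_{\phi,\lambda,h}\circ\Psi_{\lambda,h}$.

\medskip
\textbf{Step 2. Slowly varying parameters.}
We choose constants $h_0,\lambda_0,M,\epsilon$, in this order. Until Step 6, the constants $C$ and those in $O(\cdot)$ do not depend on $M$ or $\epsilon$.

Take $h_0<1$ close to $1$. Take $\lambda_0>0$ so small that, for some $c_0>0$,
\begin{equation}\label{eq:margin}
h^{-2}\Ric_{\bar\gamma_{\lambda,h}}\ge(n-1+2c_0)\,\bar\gamma_{\lambda,h}\qquad\text{for }|\lambda|\le\lambda_0,\ h\in[h_0^3,h_0].
\end{equation}
The constant $M$ will be large, and $\epsilon$ will be small in terms of all the others. In particular $M\epsilon\le1$ and $\epsilon\le\lambda_0/2$.

Replace $\sigma(t)$ by $\sigma(\sqrt{T^2+t^2})$ with $T$ large. The new function is defined on $\R$. It is at most the old $\sigma(|t|)$, and its integral over $[0,k]$ is smaller by a bounded amount. It satisfies
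\[
\sup\sigma+\int_\R\sigma^2\le\epsilon,\qquad|\sigma^{(i)}|\le\epsilon\sigma\quad(1\le i\le10).
\]
Let $\Theta(t):=\int_0^t\sigma$, which is a diffeomorphism of $\R$, and define $t_j$ by $\Theta(t_j)=2j$ for $j\in\mathbb Z$. Fix a smooth function $\mathsf s:\R\to[-1,1]$ with $\mathsf s=1$ on $[-\frac12,\frac12]$ and $\mathsf s(\cdot+2)=-\mathsf s$. Set
\[
\lambda(t):=\lambda_0\,\mathsf s(\Theta(t)),\qquad\dot h=-M\sigma^2h,\qquad h(0)=h_0^2 .
\]
For small $\epsilon$ we have $h\in[h_0^3,h_0]$.

Where $|\Theta-2j|\le\frac12$, the function $\phi_j(t):=\arctan e^{(-1)^j\lambda_0(t-t_j)}$ solves \eqref{eq:ode}. It increases from $0$ to $\pi/2$ for even $j$, and decreases from $\pi/2$ to $0$ for odd $j$. We define $\phi$ as follows.
\begin{itemize}
\item Where $|\Theta-2j|\le\frac14$, let $\phi:=\phi_j$.
\item Where $2j+\frac12\le\Theta\le2j+\frac32$, let $\phi$ be the constant $\phi_j(+\infty)=\phi_{j+1}(-\infty)$.
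\item In between, interpolate with a fixed cut-off function of $\Theta$.
\end{itemize}
The error $\varrho:=\dot\phi-\lambda\sin\phi\cos\phi$ is supported in the interpolation regions. There $\varrho$ and its derivatives are $O(e^{-\lambda_0|t-t_j|})$, and
\[
\tfrac14\le|\Theta(t)-\Theta(t_j)|\le\sigma(t)\,|t-t_j|\,e^{\epsilon|t-t_j|}\le C\sigma(t)\,e^{\lambda_0|t-t_j|}.
\]
Hence the vector
\[
\mathbf e:=(\varrho,\dot\varrho,\dot\lambda,\ddot\lambda,\dot h,\ddot h)
\]
and its first three derivatives are $O(\sigma)$.

\medskip
\textbf{Step 3. Correcting the mean curvature.}
Write $\bar\gamma:=\bar\gamma_{\lambda(t),h(t)}$, and let
\[
L(t,z):=\bar\ell_{\phi(t),\lambda(t),h(t)}(z),\qquad\Sigma:=\{L=0\}.
\]
On $\{|L|<\frac12\}$ the spherical differential $\d_SL$ is bounded away from zero. There, in the metric $e^{2t}(\d t^2+h^2\bar\gamma)$, we can write
\[
e^t\div\frac{\nabla L}{|\nabla L|}=\mathcal F(z,\phi,\lambda,h,\mathbf e)
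\]
for a fixed smooth function $\mathcal F$, by expressing $\dot\phi$ and $\ddot\phi$ through $\varrho$. By Step 1, $\mathcal F(z,\phi,\lambda,h,0)=0$ on $\Sigma$. So the function
\[
\mathcal E:=\mathcal F(z,\phi,\lambda,h,\mathbf e)-\mathcal F(z,\phi,\lambda,h,0)
\]
equals $e^t$ times the mean curvature on $\Sigma$. It is $O(\sigma)$, together with its derivatives in $(t,z)$ up to order three.

Let $\zeta$ be a cut-off supported in $(-\frac12,\frac12)$ with $\zeta(0)=1$. With norms and gradients taken in $\d t^2+h^2\bar\gamma$, put
\[
p:=\mathcal E\,\frac{|\d L|}{|\d_SL|^2},\qquad\psi:=\zeta(L)\,L\,p .
\]
Define $\hat\gamma$ by multiplying $\bar\gamma$ by $e^{2\psi}$ in the direction of $\nabla^SL$, and by $e^{-2\psi/(n-1)}$ on its orthogonal complement in $TS$. Our metric is
\[
g:=e^{2t}(\d t^2+h^2\hat\gamma)=\d r^2+r^2h^2\hat\gamma .
\]
The volume form of $\hat\gamma$ is still $\vol_{\gamma_\circ}$. The unit normal to the level sets of $L$ becomes
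\[
\nu_\psi=e^{-t}\,\frac{\dot L\,\partial_t+e^{-2\psi}\nabla^SL}{(\dot L^2+e^{-2\psi}|\d_SL|^2)^{1/2}} .
\]
On $\Sigma$ we have $\psi=0$ and $\d\psi=p\,\d L$. Therefore, on $\Sigma$,
\[
e^t\div_g\nu_\psi=\mathcal E+p\,\partial_\psi\big|_{\psi=0}\big(\dot L^2+e^{-2\psi}|\d_SL|^2\big)^{1/2}=\mathcal E-p\,\frac{|\d_SL|^2}{|\d L|}=0 .
\]
So $\Sigma$ is minimal for $g$.

\medskip
\textbf{Step 4. Ricci curvature.}
This computation follows \cite{CN}. Let $a:=\dot h/h=-M\sigma^2$ and $\Pi:=\frac12\hat\gamma^{-1}\partial_t\hat\gamma$. Then $\Pi$ is trace free, and $\Pi$ and its first derivatives are $O(\sigma)$. Also $\hat\gamma-\bar\gamma=O(\sigma)$ in $C^2$.

The shape operator of the slices $\{t\}\times S$ is $r^{-1}((1+a)\mathrm{Id}+\Pi)$. Let $v$ be a $g$-unit vector tangent to a slice. The Riccati, Codazzi and Gauss equations, together with \eqref{eq:margin}, give
\begin{align*}
r^2\Ric(\partial_r,\partial_r)&=-n(\dot a+a+a^2)-|\Pi|^2\ge(nM/2-C)\sigma^2,\\
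r^2|\Ric(\partial_r,v)|&\le C|\nabla\Pi|\le C\sigma,\\
r^2\Ric(v,v)&\ge2c_0-C\sigma\ge c_0 .
\end{align*}
Choosing $M$ large in terms of $C$ and $c_0$, and then $\epsilon$ small, we get $\Ric_g\ge0$.

\medskip
\textbf{Step 5. Closing the end $t=-\infty$.}
Fix $i\in\mathbb N$. Multiply $\mathsf s$ by a translate of a fixed cut-off, so that it is unchanged on $[-2i-\frac12,\infty)$ and vanishes on $(-\infty,-2i-1]$. Keep $\phi$ constant where $\Theta\le-2i-\frac12$. The estimates of Steps 2--4 are unaffected.

Where $\Theta\le-2i-1$, the function $L$ is a fixed linear function of $z$. There $\mathcal E=0$ and $g=\d r^2+r^2h^2\gamma_\circ$. We now modify $a=\dot h/h$ where $\Theta\le-2i-2$. As $t$ decreases, let $a$ level off at a negative constant, stay constant on an interval, and then go monotonically to $0$ over a unit interval. This can be done with $|a|+|\dot a|\le CM\epsilon^2$ and $\dot a\le|a|/4$. We choose the length of the constant interval so that $h=1$ near $t=-\infty$.

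In this region $rh$ is a concave function of $r$ with derivative in $(0,1]$, so the sectional curvature is nonnegative. We obtain a complete smooth metric $g_i$ on $\R^N$ which is flat near the origin $x$. It has $\Ric\ge0$ and Euclidean volume growth.

If $1-h_0$, $\lambda_0$ and $\epsilon$ are small enough, the hypotheses of Lemma \ref{lem:calib} hold, with $e=(-\sin\phi(t_0),\cos\phi(t_0),0)$. Hence $E_i:=\{L<0\}$ is a global minimizer. The triple $(\R^N,g_1,E_1)$ is the example in (i).

Let $X$ be the completion of the unmodified $(\R\times S,g)$, obtained by adding one point $x$. The metrics $g_i$ and the sets $E_i$ agree with $g$ and $E:=\{L<0\}$ outside balls around $x$ whose radii tend to $0$. So $X$ is the non-collapsed limit of $(\R^N,g_i)$, and $E$ is a global minimizer by stability. This is the example in (ii).

\medskip
\textbf{Step 6. Asymptotics.}
In both examples
\[
\vartheta(e^t)=|S|\int_{-\infty}^0e^{Ns}h(t+s)^n\,\d s .
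\]
We have $\sigma(t+s)\le e^{\epsilon|s|}\sigma(t)$, and the cap in (i) contributes $O(e^{-Nt})=o(\sigma(t)^2)$ to the derivative as $t\to+\infty$. It follows that $\eta(e^t)\le C\sigma(t)^2$ at the relevant end.

Now rescale at the radii $e^{t_j}$, with $j$ even, letting $j\to+\infty$ in (i) and $j\to-\infty$ in (ii). Since $\sigma\to0$, the rescalings converge, in $C^2$ away from the vertex, to the cone over $(S,\gamma_{\lambda_0,h_\pm})$, where $h_\pm:=h(\pm\infty)$. The sets converge to
\[
F=\{z_2<e^{\lambda_0\tau}z_1\}.
\]
This set is not invariant under dilations. The ambient cone has no other vertex, because it is smooth elsewhere and $h_\pm<1$. So $F$ is not a cone.

By the rigidity in \cite[Theorem 1.2]{FMS}, the density ratio of $F$ is not constant. Therefore $\Phi$ has no limit. For the same reason $F$ is not a limit of minimizing cones. Hence, for some $\varepsilon>0$, the radii $e^{t_j}$ are eventually not $\varepsilon$-conical. Since $\Theta(t_j)=2j$, this gives $b_\varepsilon(k)\ge c\int_0^k\sigma-C$.
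\end{proof}

It remains to prove the minimality criterion, which fails for $N=3$. That hyperplanes through the vertex stay minimizing in slightly narrowed round cones of dimension at least four is known \cite{Morgan,DJX}. We need a perturbative version, and we use the sub-calibration method of \cite{DPP}.

\begin{lemma}[Sub-calibration]\label{lem:calib}
For $N\ge4$ there is $\epsilon_0>0$ with the following property. Let $g$ be a smooth metric on $\R^N$, and identify $\R^N\setminus\{0\}$ with $\R\times S$. Let $L\in C^\infty(\R\times S)$. Assume that for every $t_0$ there is a unit vector $e\in\R^N$ such that, on $[t_0-1,t_0+1]\times S$,
\[
\|e^{-2t}g-(\d t^2+\gamma_\circ)\|_{C^2}+\|L-z\cdot e\|_{C^3}\le\epsilon_0 .
\]
If $\{L=0\}$ is minimal, then $E=\{L<0\}$ is a global perimeter minimizer.
\end{lemma}

\begin{proof}
Let $Y$ be the normalized $g$-gradient of $e^{3t/2}L$. In the model case, where $g$ is Euclidean and $L=s:=z\cdot e$, a direct computation gives
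\[
e^t\div Y=s\,\frac{\frac n2(1+\frac54s^2)-\frac54(1-s^2)}{(1+\frac54s^2)^{3/2}} .
\]
The numerator is at least $\frac14$, because $n\ge3$.

In general, $e^t\div_gY$ is $C^1$-close to this model function. It vanishes on $\{L=0\}$, since there $Y$ is the unit normal of a minimal hypersurface. Near $\{s=0\}$, both $L$ and $e^t\div_gY$ increase strictly along the meridians from $-e$ to $e$, and they vanish at the same point. Away from $\{s=0\}$, both have the sign of $s$. So $\div_gY$ has the sign of $L$ everywhere.

Let $E\triangle F\Subset U$, with $U$ open and bounded. Since $|Y|=1$ and $Y$ is the outer normal of $E$ on $\partial E$, the Gauss--Green formula gives
\[
\Per(F;U)-\Per(E;U)\ge\int(\one_F-\one_E)\div_gY\,\d\vol_g\ge0 .
\]
The singularity of $Y$ at the origin is removed by cut-offs whose gradients tend to $0$ in $L^1$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{ABS} L. Ambrosio, E. Bru\`e, D. Semola, \emph{Rigidity of the 1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces}, Geom. Funct. Anal. 29 (2019).
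\bibitem{Anderson} M. T. Anderson, \emph{On area-minimizing hypersurfaces in manifolds of nonnegative curvature}, Indiana Univ. Math. J. 32 (1983).
\bibitem{AnBS} G. Antonelli, E. Bru\`e, D. Semola, \emph{Volume bounds for the quantitative singular strata of non collapsed RCD metric measure spaces}, arXiv:1907.02735.
\bibitem{BW} A. Bellati, K.-H. Wang, \emph{Quantitative volume estimate on singular sets of one-phase free boundary problems in Ricci limit spaces}, arXiv:2610.20986.
\bibitem{CC} J. Cheeger, T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).
\bibitem{CN} T. H. Colding, A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. 23 (2013).
\bibitem{CM} A. Cucinotta, M. Magnabosco, \emph{On perimeter minimizing sets in manifolds with quadratic volume growth}, arXiv:2504.10413.
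\bibitem{DPG} G. De Philippis, N. Gigli, \emph{Non-collapsed spaces with Ricci curvature bounded from below}, arXiv:1708.02060.
\bibitem{DPP} G. De Philippis, E. Paolini, \emph{A short proof of the minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova 121 (2009).
\bibitem{Ding} Q. Ding, \emph{Area-minimizing hypersurfaces in manifolds of Ricci curvature bounded below}, arXiv:2107.11074.
\bibitem{DJX} Q. Ding, J. Jost, Y. L. Xin, \emph{Existence and non-existence of area-minimizing hypersurfaces in manifolds of non-negative Ricci curvature}, arXiv:1308.4963.
\bibitem{FMS} F. Fiorani, A. Mondino, D. Semola, \emph{Monotonicity formula and stratification of the singular set of perimeter minimizers in RCD spaces}, arXiv:2307.06205.
\bibitem{Gigli15} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015).
\bibitem{Gigli18} N. Gigli, \emph{Nonsmooth differential geometry}, Mem. Amer. Math. Soc. 251 (2018).
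\bibitem{GMS} N. Gigli, A. Mondino, D. Semola, \emph{On the notion of Laplacian bounds on RCD spaces and applications}, Proc. Amer. Math. Soc. (2024), arXiv:2302.05474.
\bibitem{Han} B.-X. Han, \emph{Ricci tensor on $\RCD^*(K,N)$ spaces}, J. Geom. Anal. 28 (2018).
\bibitem{Jiang} R. Jiang, \emph{Cheeger-harmonic functions in metric measure spaces revisited}, J. Funct. Anal. 266 (2014).
\bibitem{JLZ} R. Jiang, H. Li, H. Zhang, \emph{Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. 44 (2016).
\bibitem{KKLS} J. Kinnunen, R. Korte, A. Lorent, N. Shanmugalingam, \emph{Regularity of sets with quasiminimal boundary surfaces in metric spaces}, J. Geom. Anal. 23 (2013).
\bibitem{Liu} G. Liu, \emph{3-manifolds with nonnegative Ricci curvature}, Invent. Math. 193 (2013).
\bibitem{MN} A. Mondino, A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, arXiv:1405.2222.
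\bibitem{MS} A. Mondino, D. Semola, \emph{Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds}, arXiv:2107.12344.
\bibitem{Morgan} F. Morgan, \emph{Area-minimizing surfaces in cones}, Comm. Anal. Geom. 10 (2002).
\bibitem{Moser} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).
\bibitem{Perelman} G. Perelman, \emph{A complete Riemannian manifold of positive Ricci curvature with Euclidean volume growth and nonunique asymptotic cone}, in Comparison Geometry, MSRI Publ. 30 (1997).
\bibitem{Savare} G. Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).
\end{thebibliography}
}
\end{document}
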